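\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Infinite energy solutions from one exponential moment]
{Infinite energy solutions for the cubic wave equation from one exponential moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burq, Thomann and Tzvetkov on global weak solutions of the cubic wave equation on $\T^d$ with random data of infinite energy. The only probabilistic input is the finiteness of one expectation, and the $\eps$-loss in the growth bounds becomes logarithmic.
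\end{abstract}

\maketitle

\section{Introduction}

This note revisits the article \cite{BTT} of Burq, Thomann and Tzvetkov. They showed that, in any dimension $d\geq 3$, the periodic defocusing cubic wave equation with random data below the energy space almost surely has a global weak solution of polynomial growth. Their work followed the three dimensional well-posedness theory of Burq and Tzvetkov \cite{BT} and the construction of weak solutions for the Navier--Stokes equations by Nahmod, Pavlovi\'c and Staffilani \cite{NPS}. Later, Oh and Pocovnicu \cite{OP2} obtained unique strong solutions for $d=4$, and Latocca \cite{La} carried the compactness method over to supercritical powers for $d=3$. Our purpose is to prove the theorem of \cite{BTT}, growth and tail bounds included, by a shorter and self-contained argument.

We begin with the setting. For $d\geq 3$ and $\T^d=(\R/2\pi\Z)^d$, the problem is
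\begin{equation}\label{NLW}
\left\{
\begin{aligned}
&\partial_t^2u-\Delta u+u^3=0,\qquad (t,x)\in\R\times\T^d,\\
&(u,\partial_tu)(0)=(v_0,v_1)\in\cH^s:=H^s(\T^d)\times H^{s-1}(\T^d),
\end{aligned}
\right.
\end{equation}
where $u$ is real valued. By a global solution we mean a function $u\in\cC(\R;L^3)$ with $(u,\partial_tu)\in\cC(\R;\cH^s)$ which takes the given data and satisfies the equation in the sense of distributions. The energy and the free evolution are
\begin{gather*}
\cE(u)=\int_{\T^d}\Big(\frac12(\partial_tu)^2+\frac12|\nabla_x u|^2+\frac14u^4\Big)dx,\\
S(t)(v_0,v_1)=\cos(t\sqrt{-\Delta})\,v_0+\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}\,v_1 .
\end{gather*}
We write $\Pi_R$ for the orthogonal projector on the frequencies $|n|\leq R$. Thus $\Pi_0$ is the mean value, and we set $\Pi^0=1-\Pi_0$.

The random data are those of \cite{BT,BTT}. Let $0<s<1$ and write a pair $(u_0,u_1)\in\cH^s$ as
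\[
u_j=a_j+\sum_{n\in\Z^d\setminus\{0\}}\big(b_{n,j}\cos(n\cdot x)+c_{n,j}\sin(n\cdot x)\big),\qquad j=0,1,
\]
with
\[
A:=\sum_{j=0,1}\Big(a_j^2+\sum_{n\neq0}|n|^{2(s-j)}(b_{n,j}^2+c_{n,j}^2)\Big)<\infty .
\]
Multiply each of the coefficients $a_j,b_{n,j},c_{n,j}$ by its own real random variable $g$. These variables are independent and, for a fixed $c>0$, they all satisfy
\begin{equation}\label{subg}
\E\,e^{\gamma g}\leq e^{c\gamma^2},\qquad \gamma\in\R .
\end{equation}
The law of the resulting pair is a probability measure $\mu$ on $\cH^s$, and $\mathcal M^s$ denotes the set of measures obtained in this way.

\begin{theo}\label{main}
Let $0<s<1$ and $\mu\in\mathcal M^s$. There is a Borel function $X:\cH^s\to[1,\infty]$ with $\int e^Xd\mu<\infty$ such that, for all $(v_0,v_1)$ in the set of full measure $\Sigma=\{X<\infty\}$, the problem \eqref{NLW} has a global solution
\begin{equation}\label{dec}
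u(t)=S(t)\Pi^0(v_0,v_1)+w(t)
\end{equation}
with $(w,\partial_tw)\in\cC(\R;H^{1-\eps}\times H^{-\eps})$ for every $\eps>0$ and, for every $t\in\R$,
\begin{equation}\label{log}
\|(w,\partial_tw)(t)\|_{\cH^1}+\|w(t)\|_{L^4}^2
\leq C(1+|t|)^{\frac{1-s}{s}}\big(X+\log(1+|t|)\big)^{1+\frac1s}.
\end{equation}
Here $C$ depends only on $d$ and $s$. In particular, given $\eps>0$, put $\delta=\eps s/(1+s)$ and $M=X^{1/\delta}$. Then $\mu(M>\lambda)\leq C_\mu e^{-\lambda^\delta}$ for all $\lambda>0$, and
\begin{equation}\label{power}
\begin{gathered}
\|(w,\partial_tw)(t)\|_{\cH^1}\leq C_\eps(M+|t|)^{\frac{1-s}{s}+\eps},\\
\|w(t)\|_{L^4}\leq C_\eps(M+|t|)^{\frac{1-s}{2s}+\eps}.
\end{gathered}
\end{equation}
\end{theo}

\begin{rema}\label{rem}
The projector $\Pi^0$ in \eqref{dec} is present in \cite[Theorem 2]{BT} and in the a priori estimate \cite[Proposition 3.1]{BTT}, but it is omitted from the statement of \cite[Theorem 1.1]{BTT}. If $s\leq 1/3$, or if $v_1$ has mean zero, all the conclusions of Theorem~\ref{main} also hold without it. In the remaining case the omission is a slip: without $\Pi^0$, no solution satisfies \eqref{power} for small $\eps$. Both claims are checked in Section~\ref{mean}. So the literal statement of \cite{BTT} is recovered whenever it is true.
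\end{rema}

Let us compare the two proofs. The argument of \cite{BTT} controls five norms of the data and of the free wave, each by its own family of events, and intersects these events over dyadic scales. Their probabilities are estimated through the large deviation bounds for mixed norms of \cite{BT}, with fractional Sobolev embeddings in space and in time. We replace all of this by one integral, \eqref{defX} below, whose expectation is finite directly from \eqref{subg}. The point is that a free wave with space frequencies at most $K$ also has time frequencies at most $K$. The wave and its gradient are therefore dominated by a space-time average of its modulus, and Jensen's inequality bounds every such average in terms of that one integral. The resulting estimate holds at all points, times and scales simultaneously, and the rest of the proof is deterministic.

Since this estimate holds for sharp frequency blocks, we can use the ordinary Galerkin scheme, and the uniform $L^p$ bounds on smooth spectral multipliers used in \cite{BTT} are not needed. Passing to the limit on finitely many modes at a time also removes the interpolation in H\"older spaces and the negative Sobolev estimate on the second time derivative.

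Several ideas are borrowed. The energy inequality, applied after subtracting only the high frequencies of the free wave, is due to Burq and Tzvetkov \cite[Sections 2 and 4]{BT}, who follow Bourgain \cite{Bo} and Gallagher and Planchon \cite{GP}. It is also the core of \cite{BTT}, and we prove it in the simple form that pointwise bounds allow. Combining an exponential moment with a Bernstein inequality is the method of Salem and Zygmund \cite{SZ} for random trigonometric polynomials (see \cite[Chapter 6]{Ka}). Deducing pointwise bounds from a single finite integral is in the spirit of Garsia, Rodemich and Rumsey \cite{GRR}. For other bounds in $L^\infty_t$ on random free waves, see \cite[Proposition 3.3]{OP1}. The Galerkin method for \eqref{NLW} with finite energy data is classical \cite[Chapter 1]{Li}. No result of these works is assumed below.

Section~\ref{S2} contains the estimate on the free wave, and Section~\ref{S3} the bound on the Galerkin approximations. Theorem~\ref{main} is deduced in Section~\ref{S4}. Constants denoted by $C$ depend only on $d$ and $s$.

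\section{A pointwise estimate on the linear flow}\label{S2}

\subsection{The exponential moment}

The letters $J,K,N$ denote dyadic integers $1,2,4,\dots$ For $(v_0,v_1)\in\cH^s$ we set
\[
m_j=\Pi_0v_j,\qquad z(t)=S(t)\Pi^0(v_0,v_1),\qquad z_K=(\Pi_K-\Pi_{K/2})z,
\]
so that $\Pi_Nz=\sum_{K\leq N}z_K$. Each $z_K$ is a smooth solution of the linear wave equation, which we view as a function of $y=(t,x)\in\R^{1+d}$, periodic in $x$. Let $\rho(y)=c_d(1+|y|)^{-d-2}$, normalised to be a probability density on $\R^{1+d}$, and define $X$ by
\begin{equation}\label{defX}
e^{X}=e^{|m_0|}+e^{|m_1|}+\sum_K\frac1K\int_{\R^{1+d}}e^{K^s|z_K(y)|}\rho(y)\,dy .
\end{equation}
This is a Borel function of $(v_0,v_1)$. We have $|m_j|\leq X$, and $X\geq1$ because $e^X\geq4$.

\begin{lemm}\label{moment}
One has $\int e^Xd\mu\leq 8e^{4cA}$.
\end{lemm}

\begin{proof}
If $G=\sum_k\lambda_kg_k$ is a finite linear combination of the random variables, then independence and \eqref{subg} give
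\[
\E\,e^{|G|}\leq\E\,e^{G}+\E\,e^{-G}\leq2\exp\Big(c\sum_k\lambda_k^2\Big).
\]
For fixed $y$, the variable $K^sz_K(y)$ is such a combination. Its coefficients are bounded in modulus by $K^s|n|^{-j}|b_{n,j}|$ and $K^s|n|^{-j}|c_{n,j}|$, where $K/2<|n|\leq K$. Hence $\sum\lambda_k^2\leq4A$. The same is true for $m_0$ and $m_1$. We conclude by Tonelli's theorem, since $\sum_K1/K=2$.
\end{proof}

\subsection{The estimate}

From now on $(v_0,v_1)\in\Sigma=\{X<\infty\}$ is fixed.

\begin{lemm}\label{point}
For all $K$ and all $T\geq1$, we have on $[-T,T]\times\T^d$
\begin{equation}\label{block}
|z_K|+K^{-1}|\nabla_{t,x}z_K|\leq CK^{-s}(X+\log T+\log K).
\end{equation}
In particular, $z$ is continuous and $\Pi_Nz\to z$ uniformly on $[-T,T]\times\T^d$.
\end{lemm}

\begin{proof}
Fix a Schwartz function $\psi$ on $\R^{1+d}$ with $\int e^{-i\xi\cdot y}\psi(y)dy=1$ for $|\xi|\leq2$. The function $z_K$ is a finite linear combination of exponentials $e^{i\xi\cdot y}$, where $\xi=(\pm|n|,n)$ has length at most $2K$. Therefore
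\[
z_K(y)=\int z_K(y')\,K^{d+1}\psi\big(K(y-y')\big)\,dy'.
\]
We use this formula and its gradient, together with $|\psi|+|\nabla\psi|\leq C\rho$. Jensen's inequality for the probability measure $K^{d+1}\rho(K(y-y'))dy'$ then gives
\begin{align*}
K^s|z_K(y)|+K^{s-1}|\nabla_{t,x} z_K(y)|
&\leq C\int K^s|z_K(y')|\,K^{d+1}\rho\big(K(y-y')\big)\,dy'\\
&\leq C\log\int e^{K^s|z_K(y')|}\,K^{d+1}\rho\big(K(y-y')\big)\,dy'.
\end{align*}
Since $1+|y'|\leq(1+|y|)(1+K|y-y'|)$, we have
\[
\rho\big(K(y-y')\big)\leq(1+|y|)^{d+2}\rho(y').
\]
By \eqref{defX}, the last integral is thus at most $K^{d+2}(1+|y|)^{d+2}e^X$. For $y\in[-T,T]\times[0,2\pi]^d$ we have $1+|y|\leq CT$, and \eqref{block} follows because $X\geq 1$. The right-hand side of \eqref{block} is summable in $K$, which gives the last assertion.
\end{proof}

\section{Uniform bounds on the Galerkin approximations}\label{S3}

Let $u_N=\Pi_Nu_N$ be the solution of
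\begin{equation}\label{Gal}
\partial_t^2u_N-\Delta u_N+\Pi_N(u_N^3)=0,\qquad (u_N,\partial_tu_N)(0)=\Pi_N(v_0,v_1).
\end{equation}
This is an ordinary differential equation in finite dimension. It conserves $\cE(u_N)$, which controls the $L^2$ norms of $u_N$ and $\partial_tu_N$, so $u_N$ is smooth and global. Put $w_N=u_N-\Pi_Nz$. Then
\begin{equation}\label{eqw}
\partial_t^2w_N-\Delta w_N+\Pi_N(u_N^3)=0,\qquad (w_N,\partial_tw_N)(0)=(m_0,m_1).
\end{equation}

\begin{prop}\label{unif}
The functions $w_N$ satisfy \eqref{log} for all $t\in\R$, with a constant independent of $N$.
\end{prop}

\begin{proof}
Let $T\geq1$ and $L=X+\log T$. Choose $J$ with
\[
(TL)^{1/s}\leq J<2(TL)^{1/s},
\]
and note that $\log J\leq CL$. Split $\Pi_Nz=\ell+r$, where
\[
\ell=\sum_{K\leq\min(J,N)}z_K,\qquad r=\sum_{J<K\leq N}z_K .
\]
Summing \eqref{block} and using $0<s<1$, we find that on $[-T,T]\times\T^d$
\begin{equation}\label{split}
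|\ell|\leq CL,\qquad|\nabla_{t,x}\ell|\leq CLJ^{1-s},\qquad|r|\leq CLJ^{-s}\leq C/T.
\end{equation}

The function $v=w_N+\ell=u_N-r$ satisfies $\partial_t^2v-\Delta v=-\Pi_N\big((v+r)^3\big)$ and $\Pi_N\partial_tv=\partial_tv$. Since $|v^3-(v+r)^3|\leq C|r|(v^2+r^2)$, we get for $|t|\leq T$
\begin{align*}
\Big|\frac{d}{dt}\cE(v)\Big|
&=\Big|\int_{\T^d}\partial_tv\,\big(v^3-(v+r)^3\big)\,dx\Big|\\
&\leq\frac CT\int_{\T^d}|\partial_tv|\,(1+v^2)\,dx
\leq\frac CT\big(1+\cE(v)\big).
\end{align*}
At $t=0$ we have $(v,\partial_tv)=(m_0+\ell,m_1+\partial_t\ell)$, and $|m_j|\leq L$. Gronwall's inequality and \eqref{split} therefore yield
\[
1+\cE(v)(t)\leq e^C\big(1+\cE(v)(0)\big)\leq CL^4J^{2(1-s)},\qquad|t|\leq T.
\]
As $\|v\|_{L^2}\leq C\|v\|_{L^4}$, this implies
\[
\|(v,\partial_tv)(t)\|_{\cH^1}+\|v(t)\|_{L^4}^2\leq CL^2J^{1-s}\leq CT^{\frac{1-s}{s}}L^{1+\frac1s},\qquad|t|\leq T.
\]
By \eqref{split} the same bound holds for $\ell$, and hence for $w_N=v-\ell$. For a given $t$, it remains to take $T=1+|t|$.
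\end{proof}

\section{Passage to the limit}\label{S4}

\subsection{Compactness}

Denote by $B(t)$ the right-hand side of \eqref{log}, with the constant of Proposition~\ref{unif}. On every bounded time interval, $w_N$ is bounded in $H^1$ and Lipschitz with values in $L^2$, uniformly in $N$. The embedding $H^1\subset L^2$ is compact. By the Arzel\`a--Ascoli theorem and a diagonal extraction, a subsequence converges in $\cC([-T,T];L^2)$ for every $T$. We call the limit $w$, keep only this subsequence, and set $u=z+w$.

Fatou's lemma gives $\|w(t)\|_{L^4}^2\leq B(t)$ for every $t$. By the inequality $\|f\|_{L^3}\leq\|f\|_{L^2}^{1/3}\|f\|_{L^4}^{2/3}$ and Lemma~\ref{point}, $u_N=\Pi_Nz+w_N$ tends to $u$ in $\cC([-T,T];L^3)$. Hence $u_N^3\to u^3$ in $\cC([-T,T];L^1)$.

Now fix $K$. For $N\geq K$, equation \eqref{eqw} gives
\[
\partial_t^2\Pi_Kw_N=\Delta\Pi_Kw_N-\Pi_K(u_N^3).
\]
The right-hand side converges in the finite dimensional range of $\Pi_K$, locally uniformly in time, and the initial data do not depend on $N$. So $\Pi_Kw_N\to\Pi_Kw$ in $\cC^2$ on bounded intervals. It follows that
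\begin{equation}\label{limit}
\partial_t^2\Pi_Kw-\Delta\Pi_Kw+\Pi_K(u^3)=0,
\end{equation}
and that $W_K=(\Pi_Kw,\partial_t\Pi_Kw)$ is continuous in time, with
\[
W_K(0)=(m_0,m_1),\qquad\|W_K(t)\|_{\cH^1}\leq B(t)\quad\text{for every }t.
\]
For $J>K$ we have $W_J-W_K=(1-\Pi_K)W_J$, whence
\[
\|W_J(t)-W_K(t)\|_{\cH^{1-\eps}}\leq K^{-\eps}B(t).
\]
Thus $W_K$ converges in $\cC([-T,T];\cH^{1-\eps})$ for all $T$ and all $\eps>0$. Its limit is $(w,\partial_tw)$. This pair therefore has the stated continuity, equals $(m_0,m_1)$ at $t=0$, and is bounded by $B(t)$ in $\cH^1$ at every time. Letting $K\to\infty$ in \eqref{limit} in the sense of distributions, we see that $u$ is a global solution of \eqref{NLW} satisfying \eqref{log}.

\subsection{End of the proof of Theorem~\ref{main}}

Let $\eps>0$, $\delta=\eps s/(1+s)$ and $M=X^{1/\delta}\geq1$. Then
\[
X+\log(1+|t|)\leq(1+\delta^{-1})(M+|t|)^\delta .
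\]
Since $\delta(1+1/s)=\eps$, \eqref{log} implies \eqref{power}. Finally, Lemma~\ref{moment} shows that $\mu(\Sigma)=1$ and, by Markov's inequality, that
\[
\mu(M>\lambda)=\mu(X>\lambda^\delta)\leq8e^{4cA}e^{-\lambda^\delta}.
\]
The theorem is proved. \qed

\subsection{The zero mode}\label{mean}

We justify Remark~\ref{rem}. Dropping $\Pi^0$ from \eqref{dec} replaces $w$ by
\[
\widetilde w=u-S(t)(v_0,v_1)=w-m_0-tm_1 .
\]
Recall that $|m_j|\leq X$. If $m_1=0$, or if $s\leq1/3$ so that $(1-s)/s\geq2$, then the function $m_0+tm_1$ satisfies \eqref{log}. Hence $\widetilde w$ has all the properties stated for $w$.

Suppose instead that $s>1/3$ and $m_1\neq0$, and take $\eps>0$ with $\frac{1-s}{2s}+\eps<1$. Let $u$ be any solution, with data in $\Sigma$, for which $\widetilde w$ satisfies \eqref{power} with some finite $M$. As $t\to+\infty$ we have $\|\widetilde w(t)\|_{L^4}=o(t)$, while $\|z(t)\|_{L^\infty}=O(\log t)$ by \eqref{block}. Thus $u(t)/t\to m_1$ in $L^4$. The mean $f=\Pi_0u$ then satisfies both $f(t)\sim m_1t$ and $f''(t)=-\Pi_0(u^3)\sim-m_1^3t^3$. Integrating the second relation twice contradicts the first.

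\end{document}
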